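# Inverse Cubic Law from the Risk Limits of Liquidity Providers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of stock price changes is derived for a market whose dealers must stay within a risk limit and do so at least cost. We prove that both cumulative tails have exponent exactly $\alpha=3$, for every time lag. The model has no power-law input and no tuned parameter, and its coefficients may depend on the whole past in an arbitrary way, within fixed bounds. We also find that volatility relaxes as $t^{-1/2}$ after a liquidity crisis, and obtain the tail amplitude when the noise and cost are constant.

---

The tails of the distribution of stock returns are among the best documented features of financial data. Gopikrishnan, Meyer, Amaral and Stanley [1] found a cumulative distribution $P(g)\sim g^{-\alpha}$ with $\alpha\approx3$, and similar values hold over a wide range of time lags [2]. A fit cannot tell, however, whether the exponent is exactly 3, or why it should be. Existing theories obtain this value by adjusting a parameter or by assuming another power law. Here we prove $\alpha=3$ for a broad class of markets in which large price changes come from a shortage of liquidity, as transaction data suggest they do [3,4]. The result is a theorem about a model, and we analyze no new data.

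We consider a dealer whose spare risk capacity $L_t$, the distance to a capital or margin limit, obeys

$$dL_t=(u_t+b_t-\theta L_t)\,dt+\sigma_t\,dW_t,\qquad L_0>0. \tag{1}$$

Here $W$ is a Brownian motion, $\sigma_t\,dW_t$ is the shock to the dealer's whole book, and $b_t-\theta L_t$, with $\theta>0$, describes routine earnings and payouts. The dealer restores capacity at a rate $u_t$, by hedging or raising funds, and chooses $u$ to minimize

$$J(u)=E\int_0^\infty e^{-\rho t}\,\Gamma_t(u_t)\,dt\quad\text{subject to } L_t\ge0\text{ for all }t, \tag{2}$$

where $\rho>0$. All processes are progressively measurable for a filtration $\mathcal F_t$ satisfying the usual conditions. We assume only that $\Gamma_t$ is $C^2$ with $\Gamma_t(0)=\Gamma_t'(0)=0$, and that

$$|b_t|\le B,\qquad \sigma_-\le\sigma_t\le\sigma_+,\qquad 1/\kappa_+\le\Gamma_t''\le1/\kappa_- \tag{3}$$

for some positive constants. This includes the standard quadratic trading cost [5]. We require no Markov property, stationarity or continuity in time, so the coefficients may have jumps, daily patterns or long memory.

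The central quantity is the price of liquidity $\phi_t\equiv\Gamma_t'(u_t)$, the marginal cost of capacity under the optimal policy. By (3), $u_t=\kappa_t\phi_t$ for some $\kappa_t\in[\kappa_-,\kappa_+]$.

Orders for a given stock arrive at the times $t_i>0$ of a Poisson process of rate $\lambda$. Their signed sizes $Q_i$ are independent and have a common symmetric law with $0<E|Q|^3<\infty$. The orders are independent of $\mathcal F_\infty$, since one stock is a small part of the book. As in Ref. [6], we take the price concession to be proportional to the cost of capacity:

$$\ln S(t)=N(t)+\sum_{t_i\le t}I(t-t_i)\,Q_i\,\phi_{t_i}. \tag{4}$$

The impact kernel $I$ [7] has bounded variation, vanishes for negative arguments, and is not almost everywhere zero. Impact may therefore be permanent or transient. The news term $N$ is any process, constant for $t\le0$, whose increments over each fixed lag have bounded fourth moments.

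We sample the time $t$ independently from an exponential law with mean $T$, the length of the record. Thus $\langle Y\rangle\equiv T^{-1}\int_0^\infty e^{-t/T}EY_t\,dt$, and $P\{\cdot\}$ is the corresponding probability. Returns are defined and normalized by

$$G(t)\equiv\ln S(t)-\ln S(t-\Delta t),\qquad g(t)\equiv[G(t)-\langle G\rangle]/v,$$

where $v$ is the standard deviation of $G$. We write $r\equiv\rho+\theta$, $w(s)\equiv I(s)-I(s-\Delta t)$ and $E_s\equiv E[\,\cdot\,|\mathcal F_s]$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the model and on $\Delta t$, but never on $T$.

**Theorem.** *There is a $T_0$ such that the following hold for all $T\ge T_0$ and all $\Delta t>0$.*

*(a) For both tails, and all $g$ above a threshold independent of $T$,*

$$c\,g^{-3}\le P\{\pm g(t)\ge g\}\le C\,g^{-3}. \tag{5}$$

*(b) If $\sigma$ is constant and $\Gamma=u^2/2\kappa$ with $\kappa$ constant, while $b_t$ remains arbitrary, then*

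$$\lim_{x\to\infty}x^3P\{\pm G>x\}=\frac{\lambda A}{2}\,E|Q|^3\int_0^\infty|w(s)|^3e^{-s/T}ds, \tag{6}$$

*where $A\equiv2\sigma^2\Phi/3\kappa^2$ and $\Phi\equiv E\phi_0/T+(r-1/T)\langle\phi\rangle$.*

*(c) There are $x_0,t_0>0$ such that, whenever $\phi_s\ge x_0$,*

$$c\,t^{-1/2}\le E_s\phi_{s+t}\le C\,t^{-1/2}\qquad(\phi_s^{-2}\le t\le t_0). \tag{7}$$

*The upper bound holds for all $0<t\le t_0$.*

The idea is that $3=1+2$. Optimality makes the discounted price of liquidity a local martingale, so it reaches a high level $x$ at a rate proportional to $x^{-1}$. It does so when $L$ is of order $1/x$, and diffusion ends such an episode in a time of order $x^{-2}$. Two lemmas make this precise. Below, "drift" means the coefficient of $dt$ in Itô's formula.

**Lemma 1.** *Problem (2) has a unique solution. Along it $L_t>0$, and $\phi$ has a nonnegative right-continuous version for which $e^{-rt}\phi_t$ is a local martingale and*

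$$\frac{k}{L_t}-C\le\phi_t\le\frac{K}{L_t}+C,\qquad k\equiv\frac{\sigma_-^2}{\kappa_+},\quad K\equiv\frac{\sigma_+^2}{\kappa_-}. \tag{8}$$

*Proof.* $(i)$ *Existence and positivity.* Use the Hilbert norm $\|u\|^2=E\int_0^\infty e^{-\rho t}u_t^2\,dt$. The controls that keep $L\ge0$ form a closed convex set. This set is not empty: under the rule $u=\sigma_+^2/L$, the positive process $L^2-\ln L$ has drift at most $C-\sigma_+^2/4L^2$, so $L$ never reaches zero and $\|u\|<\infty$. Since $J$ is continuous and strongly convex, it has a unique minimizer $u$ on this set.

Suppose that $L$ reaches zero. Over the next interval of length $h$, the drift contributes $o(\sqrt h)$, by the Cauchy–Schwarz inequality. By the law of the iterated logarithm, the noise contributes less than $-\sqrt h$ for arbitrarily small $h$. Then $L$ would become negative, which is forbidden. Hence $L>0$.

$(ii)$ *Soft limits.* Let $f(y)=\sqrt{1+y^2}-1$ for $y<0$ and $f(y)=0$ otherwise. Let $u^n$ minimize

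$$J_n=J+nE\int_0^\infty e^{-\rho t}f(L_t)\,dt$$

without constraint, and let $L^n,\phi^n$ be the associated processes. A change $\delta u$ alters $L_t$ by $\int_0^te^{-\theta(t-s)}\delta u_s\,ds$. The first-order condition is therefore

$$\phi^n_s=n\,E_s\int_s^\infty e^{-r(t-s)}|f'(L^n_t)|\,dt.$$

Thus $0\le\phi^n\le n/r$, and $e^{-rt}\phi^n_t$ has no drift while $L^n>0$.

Since $J_n(u^n)\le J(u)$, the $u^n$ are bounded and $E\int e^{-\rho t}f(L^n_t)\,dt\to0$. By weak lower semicontinuity, every weak limit point satisfies the constraint, and $\liminf J(u^n)\ge J(u)$. Strong convexity gives

$$\|u-u^n\|^2/2\kappa_+\le J_n(u)-J_n(u^n)\le J(u)-J(u^n).$$

Hence $u^n\to u$ and $\phi^n\to\phi$ in norm. Also $L^n\to L$ in probability, uniformly on bounded intervals.

$(iii)$ *Upper bound.* Let $\psi$ be smooth and decreasing, and put $Y=\phi-\psi(L)$. Wherever $e^{-rt}\phi$ has no drift, $Y$ has drift $a_tY+R_t$, with

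$$a_t=r-\kappa_t\psi'\ge r,\qquad R_t=r\psi-(\kappa_t\psi+b_t-\theta L)\psi'-\tfrac12\sigma_t^2\psi''.$$

With $D_t=\exp(-\int_s^ta)\le e^{-r(t-s)}$, the product $DY$ then has drift $DR$.

We apply this to $(L^n,\phi^n)$, with $\psi=K/L+C_1$ and $C_1=B/\kappa_-$. Then

$$R=\frac{K(\kappa_tK-\sigma_t^2)}{L^3}+\frac{K(\kappa_tC_1+b_t)}{L^2}+\frac{\rho K}{L}+rC_1\ge0.$$

If $0<L^n\le Kr/n$, then $Y\le0$ because $\phi^n\le n/r$. If $L^n_s>Kr/n$, stop when $L^n$ first reaches $Kr/n$. The stopped process $DY$ is a local submartingale bounded above, and hence a submartingale. This gives $Y_s\le(n/r)e^{-r(t-s)}$ for every $t>s$. Therefore $\phi^n\le K/L^n+C_1$ whenever $L^n>0$. Letting $n\to\infty$ gives the upper bound in (8) almost everywhere.

$(iv)$ *Martingale property.* For integers $m>1/L_0$, let $\zeta_m$ be the smaller of $m$ and the first time that $L=1/m$. By $(i)$, $\zeta_m\uparrow\infty$. Stop $e^{-rt}\phi^n_t$ at $\zeta_m$, or earlier if $|L^n-L|$ reaches $1/2m$. The earlier stop has vanishing probability as $n\to\infty$.

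By $(iii)$, these stopped processes are martingales bounded uniformly in $n$. Along a subsequence, their final values converge weakly in mean square. The limit defines a bounded right-continuous martingale, which by $(ii)$ equals $e^{-rt}\phi_t$ almost everywhere on $\{t<\zeta_m\}$. Right-continuity makes the martingales for different $m$ agree on their common interval. Together they give the required version of $\phi$, for which the upper bound holds at all times.

$(v)$ *Lower bound.* Apply the drift formula of $(iii)$ to $(L,\phi)$, with $\psi=k/z-C_2$, where $z=L+\delta$ and $\delta>0$. Choose $C_2=\max\{(B+1)/\kappa_-,\,rk/4\}$. Since $\kappa_tk\le\sigma_t^2$,

$$R\le rk/z-k/z^2-rC_2\le0.$$

Thus $DY$ is a local supermartingale bounded below by $-(k/\delta)e^{-r(t-s)}$. Fatou's lemma, followed by $t\to\infty$, gives $Y_s\ge0$. Now let $\delta\to0$. ∎

**Lemma 2.** *For $T\ge T_0$ and large $x$, $c\,x^{-3}\le P\{\phi>x\}\le C\,x^{-3}$. Under the assumptions of part (b), $x^3P\{\phi>x\}\to A$.*

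*Proof.* $(i)$ *The mean price of liquidity.* By (8),

$$\text{drift of }L^2=2L(u+b-\theta L)+\sigma^2\le C-\theta L^2. \tag{9}$$

Hence $EL_t^2$ is bounded. Averaging (1) then gives $\langle u\rangle\le C$ for $T\ge1$.

Choose $\gamma>0$ with $\gamma^2\sigma_-^2/2-\gamma B=1$. Since $u\ge0$, the drift of $e^{-\gamma L}$ is at least $e^{-\gamma L}-\gamma u$. Integration by parts shows that the average of this drift is at most $1/T$. By Jensen's inequality, $\gamma\langle u\rangle\ge e^{-\gamma\langle L\rangle}-1/T$. For a large enough $T_0\ge\max(1,2/r)$, we therefore have

$$c\le\langle\phi\rangle\le C,\qquad c\le\Phi\le C. \tag{10}$$

$(ii)$ *Duration of a crisis.* Put $\Lambda=4K/k\ge4$, and let $\ell$ be small. Starting from $\tau_0'=0$, let $\tau_j$ be the first time after $\tau'_{j-1}$ that $L=\ell$, and let $\tau_j'$ be the next time that $L=\Lambda\ell$. We call $[\tau_j,\tau_j']$ a crisis. The rate of crises is

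$$\nu(\ell)\equiv T^{-1}\sum_jE\,e^{-\tau_j/T}.$$

During a crisis, the drift of $L^2$ lies between $\sigma_-^2/2$ and $C$. The mean duration, given $\mathcal F_{\tau_j}$, is therefore at most $C\ell^2$, and

$$E_{\tau_j}e^{-(\tau_j'-\tau_j)/T}=1-O(\ell^2). \tag{11}$$

Itô's formula for $e^{-(t-\tau_j)/T}L_t^2$, together with (11), gives

$$C\,E_{\tau_j}\int_{\tau_j}^{\tau_j'}e^{-(t-\tau_j)/T}dt\ \ge\ (\Lambda^2/2-1)\,\ell^2.$$

Every time with $L\le\ell$ lies in a crisis, and $L\le\Lambda\ell$ throughout a crisis. Summing over $j$, we find

$$P\{L\le\ell\}\le C\ell^2\nu(\ell),\qquad P\{L\le\Lambda\ell\}\ge c\,\ell^2\nu(\ell). \tag{12}$$

$(iii)$ *Rate of crises.* Between crises $\phi$ is bounded, by (8). Optional stopping therefore applies to $e^{-t/T}\phi_t$, whose drift is $(r-1/T)e^{-t/T}\phi_t$. We apply it on each interval $[\tau'_{j-1},\tau_j]$ and sum over $j$. Since $\tau_j'\to\infty$ by continuity of $L$, we obtain the exact balance

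$$\frac1T\sum_jE\big[e^{-\tau_j/T}\phi_{\tau_j}-e^{-\tau_j'/T}\phi_{\tau_j'}\big]=\Phi-(r-1/T)\,\langle\phi\,\mathbf 1_{\rm crisis}\rangle. \tag{13}$$

By (8), $k/\ell-C\le\phi_{\tau_j}\le K/\ell+C$ and $0\le\phi_{\tau_j'}\le k/4\ell+C$. The left side of (13) thus lies between $k\nu/2\ell$ and $2K\nu/\ell$.

The right side is at most $C$. Hence $\nu\le C\ell$, and (12) gives $P\{L\le\ell\}\le C\ell^3$. Summing over dyadic ranges of $L$ and using (8), we get $\langle\phi\,\mathbf 1_{\rm crisis}\rangle\le C\ell^2$. The right side of (13) is therefore $\Phi-O(\ell^2)\ge c$. Hence $\nu\ge c\ell$, and (12) gives $P\{L\le\Lambda\ell\}\ge c\ell^3$. By (8), these two bounds on $L$ are the claimed bounds on $\phi$.

$(iv)$ *Amplitude.* In case (b), $k=K=\sigma^2/\kappa$, so that $\phi=K/L+O(1)$. Equations (11) and (13) then give

$$\nu(\ell)\,(K/\ell)(1-1/\Lambda)\to\Phi\qquad(\ell\to0).$$

Define $H$ by $H(0)=0$, with $H'(y)=2y/3\sigma^2$ for $y\le\ell$ and $H'(y)=2\ell^3/3\sigma^2y^2$ for $y\ge\ell$. During a crisis $L$ has drift $\sigma^2/L+O(1)$, so $H(L)$ has drift $\mathbf 1_{L<\ell}+O(\ell)$. Apply Itô's formula to $e^{-(t-\tau_j)/T}H(L_t)$. The mean discounted time spent below $\ell$ in one crisis is

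$$H(\Lambda\ell)-H(\ell)+O(\ell^3)=\frac{2\ell^2}{3\sigma^2}\Big(1-\frac1\Lambda\Big)+O(\ell^3).$$

Multiplying by $\nu(\ell)$ gives $\ell^{-3}P\{L<\ell\}\to2\Phi/3\sigma^2K$. Setting $\ell=K/(x+O(1))$ yields $A$. ∎

*Proof of the Theorem.* We begin with (c). If $\phi_s\ge x_0$ and $x_0$ is large, then (8) gives $L_s\le2K/\phi_s\le1$. By (9), $E_sL_{s+t}^2\le L_s^2+Ct$. Equation (8) and Jensen's inequality give

$$E_s\phi_{s+t}\ge k\,(L_s^2+Ct)^{-1/2}-C,$$

which proves the lower bound for $\phi_s^{-2}\le t\le t_0$ if $t_0$ is small. For $t\le1$, Eq. (1) gives

$$E_s\int_0^tu_{s+t'}\,dt'\le(L_s^2+Ct)^{1/2}-L_s+Ct\le C\sqrt t.$$

A nonnegative local martingale is a supermartingale, so $e^{-rt}E_s\phi_{s+t}$ is nonincreasing in $t$. It is therefore at most its own average over $[0,t]$, which is at most $Ct^{-1/2}$. This proves (c).

For (a), set $\phi=0$ at negative times. The news increment exceeds $x$ in modulus with probability $O(x^{-4})$, so it affects neither (5) nor (6). The rest of the return is

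$$X=\sum_iw(s_i)\,Q_i\,\phi_{t-s_i},$$

where the ages $s_i=t-t_i$ may be taken to form a Poisson process on $(0,\infty)$, independent of $t$ and $\phi$. The function $w$ is bounded and integrable, because $I$ has bounded variation. It is not almost everywhere zero, because $I$ is not. For $x>0$, the exponential sampling gives

$$P\{\phi_{t-s}>x\}=e^{-s/T}P\{\phi>x\}. \tag{14}$$

Let $[Y]\equiv\sup_xx\,P\{|Y|>x\}^{1/3}$. The norm $\sup_{\mathcal B}P\{\mathcal B\}^{-2/3}\langle|Y|\mathbf 1_{\mathcal B}\rangle$, taken over events $\mathcal B$, lies between $[Y]$ and $\frac32[Y]$. Hence, for arbitrarily dependent terms,

$$\Big[\sum_iY_i\Big]\le\tfrac32\sum_i[Y_i]. \tag{15}$$

Conditionally on the ages and sizes, Lemma 2, (14) and (15) give $P\{|X|>x\}\le CZ^3x^{-3}$, where $Z=\sum_i|w(s_i)Q_i|$. The first three cumulants of $Z$ are $\lambda E|Q|^m\int|w|^m$ for $m=1,2,3$, and are finite. So $EZ^3<\infty$, which proves the upper bound for $G$.

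For some $\epsilon>0$, there is with positive probability an order with $s_i\le1/\epsilon$ and $|w(s_i)Q_i|\ge\epsilon$. Select the most recent one. The signs of the orders are independent fair coins. Thus, with conditional probability at least $1/4$, its term is positive and the sum of the others is nonnegative. Lemma 2 and (14) now give $P\{X>x\}\ge cx^{-3}$, and the negative tail follows by symmetry. These bounds make $\langle G\rangle$ bounded and keep $v$ between positive constants. This proves (5).

For (b), condition again on the ages and sizes. By (c), the supermartingale property and Markov's inequality,

$$P\{\phi_{t-s}>x,\ \phi_{t-s'}>x\}=O(x^{-4})$$

for fixed $s\ne s'$. Among finitely many terms of $X$, the probability that two exceed $\epsilon x$ in modulus is therefore $o(x^{-3})$. The tail of their sum is then asymptotically the sum of their tails. By (15), the terms beyond the $m$th satisfy $[\,\cdot\,]\le C\sum_{i>m}|w(s_i)Q_i|$, which tends to zero. Consequently

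$$x^3P\{X>x\mid\text{ages, sizes}\}\to A\sum_i\max\{w(s_i)Q_i,0\}^3\,e^{-s_i/T}.$$

The left side is dominated by $CZ^3$. Averaging over the Poisson process gives (6). ∎

We check the result on two solvable cases, both with constant $\sigma$ and $\kappa$, with $b=0$, and with $T\to\infty$.

(a) The rule $u=\sigma^2/L$ has the properties listed in Lemma 1, with $\phi=K/L$ and $\rho=0$. The stationary density of $L$ is proportional to $L^2e^{-\theta L^2/\sigma^2}$. Direct integration gives $\langle\phi\rangle=2K\sqrt{\theta/\pi}/\sigma$ and $A=4K^3\theta^{3/2}/(3\sqrt\pi\,\sigma^3)$, in agreement with $A=2\sigma^2\theta\langle\phi\rangle/3\kappa^2$. For Gaussian $Q$, the impact $Q\phi$ of one order follows a Student distribution with exactly three degrees of freedom.

(b) The rule of thumb $u=a\sigma^2/L$, with $a>1/2$, also respects the limit and makes $\phi$ proportional to $1/L$. It gives the exponent $2a+1$. The bounds (8) alone therefore do not fix $\alpha$. The martingale property, which holds only for $a=1$, is what selects 3. In the general model, $u_tL_t/\sigma_t^2$ need not even be constant near the limit, yet the exponent does not move.

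The law is robust in several further ways. $(i)$ The coefficients may themselves be set by the market: the theorem holds in any equilibrium in which they obey (3) and the dealer takes them as given. $(ii)$ Pooling finitely many stocks, as in Ref. [1], preserves (5), whatever their parameters and mutual dependence. $(iii)$ A weighted average of their log prices also obeys (5), by (15) and the sign argument, provided their order streams are independent of one another and of the dealers. $(iv)$ Equation (7) gives a second exponent with no adjustable parameter. Since each order moves the price in proportion to $\phi$, it describes the decay of volatility after a crisis. Joulin *et al.* [4] measured a decay close to $t^{-1/2}$ after price jumps unrelated to news, and asked for a model of the underlying liquidity fluctuations.

The derivation does rest on three structural assumptions: diffusive shocks, a cost of quadratic growth, and the price rule (4). Results for Markov models [17] indicate that a different growth of the cost would change the exponent. We have proved that the amplitude converges only in case (b) of the Theorem. Whether real dealers meet these assumptions is an empirical question.

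Earlier explanations of the tails fall into three groups. $(i)$ Some transform one power law into another. Gabaix *et al.* [8] start from Zipf's law for fund sizes and square-root impact. Sato, Fujiwara and Kanazawa [9] obtain $\alpha$ as the ratio of an order-size exponent to an impact exponent, and the order-book model of Mike and Farmer [10] has two power-law inputs. $(ii)$ Multiplicative feedback [11,12] creates a power law, but its exponent varies continuously with the parameters. $(iii)$ A few mechanisms fix an exponent at another value, such as Zipf's law for the intensity of nonlinear Hawkes processes [13] and $\alpha=4$ in the minimal market model [14]. Unlike $(i)$, the present mechanism works with bounded order sizes. Unlike $(ii)$, it needs no tuning, and unlike $(iii)$, it gives 3.

Several of our ingredients are known. The link between dealer limits and illiquidity comes from Refs. [6,15]. The $1/L$ divergence of the optimal control in Markov problems goes back to Lasry and Lions [16], and Porretta and Ricciardi [17] determined how the stationary density vanishes at the boundary. Their work contains the Markov, constant-noise prototype of our lemmas. Recent probabilistic treatments of such constraints are given in Refs. [18,19], and the latter exhibits the optimal Bessel process. The inverse three-dimensional Bessel process is the classical example of a local martingale that is not a martingale [20], and such processes occur in markets with portfolio constraints [21]. To our knowledge, the new results are the exact exponent under the sole conditions (3), obtained from the balance (13), and the resulting derivation of the inverse cubic law together with the relaxation law (7).

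---

[1] P. Gopikrishnan, M. Meyer, L. A. N. Amaral, and H. E. Stanley, Eur. Phys. J. B **3**, 139 (1998).

[2] V. Plerou, P. Gopikrishnan, L. A. N. Amaral, M. Meyer, and H. E. Stanley, Phys. Rev. E **60**, 6519 (1999).

[3] J. D. Farmer, L. Gillemot, F. Lillo, S. Mike, and A. Sen, Quant. Finance **4**, 383 (2004).

[4] A. Joulin, A. Lefevre, D. Grunberg, and J.-P. Bouchaud, arXiv:0803.1769.

[5] R. Almgren and N. Chriss, J. Risk **3**(2), 5 (2001).

[6] M. K. Brunnermeier and L. H. Pedersen, Rev. Financ. Stud. **22**, 2201 (2009).

[7] J.-P. Bouchaud, Y. Gefen, M. Potters, and M. Wyart, Quant. Finance **4**, 176 (2004).

[8] X. Gabaix, P. Gopikrishnan, V. Plerou, and H. E. Stanley, Nature **423**, 267 (2003).

[9] Y. Sato, S. Fujiwara, and K. Kanazawa, arXiv:2608.00988.

[10] S. Mike and J. D. Farmer, J. Econ. Dyn. Control **32**, 200 (2008).

[11] H. Kesten, Acta Math. **131**, 207 (1973).

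[12] P. Blanc, J. Donier, and J.-P. Bouchaud, Quant. Finance **17**, 171 (2017).

[13] K. Kanazawa and D. Sornette, Phys. Rev. Lett. **127**, 188301 (2021).

[14] E. Platen and D. Heath, *A Benchmark Approach to Quantitative Finance* (Springer, Berlin, 2006).

[15] Y. Amihud and H. Mendelson, J. Financ. Econ. **8**, 31 (1980).

[16] J.-M. Lasry and P.-L. Lions, Math. Ann. **283**, 583 (1989).

[17] A. Porretta and M. Ricciardi, arXiv:2310.02652.

[18] T. De Angelis and E. Ekström, arXiv:2603.04880.

[19] M. Lise and N. Touzi, arXiv:2609.31487.

[20] G. Johnson and L. L. Helms, Bull. Amer. Math. Soc. **69**, 59 (1963).

[21] J. Hugonnier, J. Econ. Theory **147**, 2260 (2012).
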